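\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,url}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{THM}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\Emb}{\mathcal E}
\newcommand{\Av}{\mathcal A}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
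\DeclareMathOperator{\Out}{Out}

\title{Homomorphisms between $m$-step Solvable Galois Groups of Number Fields without Openness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K,L$ be number fields and let $\phi_n:G_K^n\to G_L^n$, $n\geq3$, be a continuous homomorphism between their maximal $n$-step solvable Galois groups. We prove that either the image of $\phi_n$ in $G_L^{\ab}$ is topologically finitely generated, or $\phi_n$ is compatible with the cyclotomic characters. In the second case the induced map at depth one comes from a field embedding, and so does the induced map at depth $n-1$ if $n\geq4$ or if $\phi_n$ is open. These depths are optimal. The same dichotomy holds for absolute Galois groups, so that openness in Uchida's conjecture can be replaced by infinite generation of the image in the abelianisation. We also classify the maps $\phi_n$ themselves by measures on a space of field embeddings, and compute $\Out(G_K^n)$ for all $n\geq3$.
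\end{abstract}

\tableofcontents

\section*{Conventions}
\begin{itemize}
\item All algebraic extensions of $\Q$ lie in a fixed $\Qb$, and $K,L$ are number fields. Homomorphisms of profinite groups are continuous, and generation is meant topologically.
\item $G_k^j=\Gal(k_j/k)$ is the maximal $j$-step solvable quotient of $G_k$, where $k_0=k$ and $k_j=k_{j-1}^{\ab}$. We put $P^j=G_\Q^j$ and $A_j=\Gal(L_j/L_{j-1})$. We identify a homomorphism $G_K^n\to G_L^n$ with the homomorphism $G_K\to G_L^n$ that it defines. A subscript $j$ denotes the projection to depth $j$.
\item For an abelian profinite group $A$, we write $A(\ell)$ and $A(\ell')$ for its pro-$\ell$ and prime-to-$\ell$ factors.
\item $\chi$ is the cyclotomic character, $\chi_\ell$ is its $\ell$-adic part, and $\lambda=\log_\ell\chi_\ell$. Let $\Omega/L$ be a Galois extension containing all roots of unity. We call $\beta:G_K\to\Gal(\Omega/L)$ \emph{cyclotomic} if $\chi\circ\beta=\chi$. Such an $\Omega$ has $\operatorname{cd}G_\Omega\leq1$, so $G_\Omega^{\ab}$ is torsion-free.
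\item $\Emb(\Omega)$ is the profinite set of field embeddings $\Omega\hookrightarrow\Qb$. For $\Omega/L$ Galois, $\tau\in\Emb(\Omega)$ \emph{induces} $\alpha:G_K\to\Gal(\Omega/L)$ if $g\tau=\tau\alpha(g)$ for all $g\in G_K$. This forces $\tau(L)\subset K$, and hence $\tau(L_m)\subset K_m$ if $\Omega=L_m$. Conversely, each $\tau$ with $\tau(L)\subset K$ induces exactly one homomorphism. Its image has index $[K\cap\tau\Omega:\tau L]$, which divides $[K:\Q]$.
\item A \emph{measure} on a profinite set is a finitely additive $\Zh$-valued function $\mu$ on its open and closed subsets. Its $\Z_\ell$-component is $\mu_\ell$, and $\delta_\sigma$ is the Dirac measure at $\sigma$. The measures on a profinite group $A$ form the ring $\Zh[[A]]$.
\item For a prime $\p$ of $\Qb$, the inertia and decomposition groups in $G_\Q$ are $I_\p\subset D_\p$. We write $I_\p(\Omega/k)\subset D_\p(\Omega/k)$ for those in $\Gal(\Omega/k)$, and $\overline D_q\simeq\Z_q^\times\times\Zh$ for the decomposition group of a rational prime $q$ in $P^1$.
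\item We use the Grunwald--Wang theorem in the following form \cite[Chapter IX]{NSW}. Finite-order local characters at finitely many places of a number field come from a global character of finite order. If they are killed by $N$ and none of the places is dyadic, the global character can be chosen to be killed by $N$.
\end{itemize}

\section{Introduction}
The hom-form of the Neukirch--Uchida theorem was conjectured by Uchida \cite{Uchida}. Hoshi \cite{Ho} proved it for cyclotomic homomorphisms, and the general case was settled in \cite{OAI}.
\begin{thm}[cf. Theorem 1.1 in \cite{OAI}]\label{thm:OAI}
Let $\Omega_K/K$ and $\Omega_L/L$ be solvably closed Galois extensions. Any open homomorphism $\Gal(\Omega_K/K)\to\Gal(\Omega_L/L)$ is induced by a unique embedding $\Omega_L\hookrightarrow\Omega_K$.
\end{thm}
The study of the finite-step quotients began with Sa\"idi and Tamagawa \cite{ST}, who showed that an isomorphism at depth $m+3$ comes from a field isomorphism at depth $m$. Homomorphisms at depth $m+3$ were treated by Corato and Sa\"idi \cite{CS} under local conditions, and by Mao and Sa\"idi \cite{MS} in the open cyclotomic case. Mao then obtained the following result, which is our starting point.
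\begin{thm}[cf. Theorem 1 in \cite{Mao}]\label{thm:Mao}
Let $m\geq2$ and let $\phi_{m+2}:G_K^{m+2}\to G_L^{m+2}$ be a homomorphism. Then $\phi_2$ is open if and only if $\phi_{m+2}$ is cyclotomic, if and only if $\phi_m$ is induced by an embedding $L_m\hookrightarrow K_m$, which is then unique.
\end{thm}
Our main theorem replaces openness by a much weaker condition on the abelian layer. It also determines the optimal input depth, a point left open in \cite[Remark 5.9]{Mao}.
\begin{THM}\label{intro:main}
Let $n\geq3$ and let $\phi_n:G_K^n\to G_L^n$ be a homomorphism. Put $m=1$ if $n=3$, and $m=n-1$ if $n\geq4$. The following are equivalent:
\begin{enumerate}
\item the subgroup $\phi_1(G_K^{\ab})$ of $G_L^{\ab}$ is not finitely generated;
\item $\phi_{n-1}$ is open;
\item $\phi_n$ is cyclotomic;
\item $\phi_m$ is induced by a field embedding $L_m\hookrightarrow K_m$.
\end{enumerate}
If $n=3$ and $\phi_3$ is open, then \textup{(4)} also holds with $m=2$. The embedding is unique when $m\geq2$, and its restriction to $L$ is always unique.
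\end{THM}
\begin{rem}
Under condition (1), the input depth needed to recover $L_m\hookrightarrow K_m$ is therefore $3$ for $m=1$, is $4$ for $m=2$, and is $m+1$ for every $m\geq3$. None of these numbers can be lowered, by Examples~\ref{eg:top}--\ref{eg:two}.
\end{rem}
Condition (1) holds, for instance, if the image in $G_L^{\ab}/\ell G_L^{\ab}$ is infinite for a single prime $\ell$. The corresponding statement at infinite depth strengthens Theorem~\ref{thm:OAI}.
\begin{THM}\label{intro:closed}
Let $\Omega_K/K$ and $\Omega_L/L$ be solvably closed Galois extensions, for example $\Omega_K=\Omega_L=\Qb$. A homomorphism $\Gal(\Omega_K/K)\to\Gal(\Omega_L/L)$ either has finitely generated image in $G_L^{\ab}$, or is induced by a unique embedding $\Omega_L\hookrightarrow\Omega_K$.
\end{THM}
Mao observed that the top layer of $\phi_n$ need not come from an embedding \cite[Example 5.10 and Remark 5.11]{Mao}. Our third theorem describes that layer completely. Given $\alpha:G_K\to\Gal(\Omega/L)$, let $G_K$ act on $\Emb(\Omega)$ by
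\[
 g\star\sigma=g\,\sigma\,\alpha(g)^{-1}.
\]
The fixed points are the embeddings inducing $\alpha$. We call a measure \emph{$\alpha$-invariant} if it is invariant under this action.
\begin{THM}\label{intro:lifts}
Let $n\geq2$ and let $\alpha:G_K\to G_L^{n-1}$ be cyclotomic.
\begin{enumerate}
\item The lifts of $\alpha$ to $G_L^n$, up to conjugation by $A_n$, are in canonical bijection with the $\alpha$-invariant measures of mass one on $\Emb(L_{n-1})$.
\item If $\alpha$ has an open lift, then $\alpha$ is induced by an embedding.
\item Suppose that $\alpha$ is induced by $\tau$. Then the measures in \textup{(1)} are the translates $\tau\nu$, where $\nu\in\Zh[[A_{n-1}]]$ has mass one and is invariant under conjugation by $\alpha(G_K)$. The lift attached to $\tau\nu$ is open if and only if $\nu$ is a unit.
\end{enumerate}
\end{THM}
Theorems~\ref{intro:main} and~\ref{intro:lifts} classify all open homomorphisms $G_K^n\to G_L^n$ for $n\geq3$, with no loss of depth. In particular, they determine $\Out(G_K^n)$ (Corollary~\ref{cor:out}). At depth two we obtain the classification only for cyclotomic homomorphisms. We do not know whether every open homomorphism $G_K^2\to G_L^2$ is cyclotomic.

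The use of additive $\ell$-adic characters and their Frobenius values to prove cyclotomic compatibility comes from \cite{OAI} and was carried to finite depth in \cite{Mao}. Logarithms also serve to recover residue characteristics in Shimizu's work \cite{Shi} on isomorphisms of pro-$p$ Galois groups, following Takahashi. Our new ingredients are a form of Frobenius detection which is uniform in the field of definition of the character, and its use together with wild inertia. The group $\overline D_q$ has $\Z_q$-rank two, so it cannot be filled by a decomposition group of another residue characteristic. The Dirichlet characters which witness this give additive characters with too many zeros. Thus residue characteristics are matched first, and logarithmic compatibility is not needed as an intermediate step. The only transcendence results used are the theorems of Brumer and of Waldschmidt and Roy. We do not use Theorems~\ref{thm:OAI} and~\ref{thm:Mao} or Hoshi's criterion.

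Section~2 contains the local theory. In Section~3 we attach a measure to each cyclotomic homomorphism, and in Section~4 we prove Theorem~\ref{intro:lifts}. Section~5 shows that condition (1) implies cyclotomic compatibility. Section~6 completes the proofs and gives the examples.

\section{Local Analysis at Depth Three}
The first three lemmas belong to Neukirch's local theory, in the finite-step form developed in \cite{ST} and \cite{CS}; compare \cite[Lemma 2.1]{Mao}. We include proofs of the statements we need.
\begin{lem}\label{lem:inflation}
Let $\Omega/E$ be a Galois extension of subfields of $\Qb$, and put $\Pi=\Gal(\Omega^{\ab}/E)$. Suppose that $\xi\in H^2(\Pi,\Z/N)$ is either inflated from $\Gal(\Omega/E)$, or is a cup product $\theta\cup x$ of characters with $\theta$ factoring through $\Gal(\Omega/E)$. If $\xi$ vanishes in $H^2(G_E,\Z/N)$, then $\xi=0$.
\end{lem}
\begin{proof}
In the first case, vanishing on $G_E$ means that $G_E\to\Gal(\Omega/E)$ lifts to the corresponding central extension. In the second case, it means that $(\theta,x)$ lifts to the group of upper unitriangular $3\times3$ matrices over $\Z/N$. Either lift maps $G_\Omega$ into an abelian subgroup, and therefore factors through $\Pi$.
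\end{proof}
\begin{lem}\label{lem:torsion}
The group $\Gal(L_2/L(\sqrt{-1}))$ is torsion-free.
\end{lem}
\begin{proof}
Suppose that $g$ has prime order $\ell$, and let $M\subset L_1$ be its fixed field in $L_1$. Since $A_2$ is torsion-free, $[L_1:M]=\ell$. As $\sqrt{-1}\in M$, the group $G_M$ has strict cohomological dimension at most two, so the transfer $G_M^{\ab}\to G_{L_1}^{\ab}$ is injective \cite[(10.2.3), (3.6.4)]{NSW}. But it sends the nontrivial class of $g$ to $g^\ell=1$.
\end{proof}
Let $\p\nmid\ell$ be a finite prime of $\Qb$, let $S$ be a pro-$\ell$ Sylow subgroup of $D_\p\cap G_K$, and put $J=S\cap I_\p$. Both $J$ and $S/J$ are isomorphic to $\Z_\ell$, and $S/J$ acts faithfully on $J$ through $\chi_\ell$. Hence $J$ has finite image in $S^{\ab}$, and a homomorphism which is injective on $J$ is injective on $S$.
\begin{lem}\label{lem:local}
Let $\beta:G_K\to G_L^3$ be a homomorphism such that $\beta_2(J)$ is infinite. There is a finite prime $\q\nmid\ell$ of $\Qb$ such that
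\[
 \beta_2(S)\subset D_\q(L_2/L),\qquad \beta_1(D_\p\cap G_K)\subset D_\q(L_1/L),
\]
and $\chi_\ell\circ\beta=\chi_\ell$ on $S$.
\end{lem}
\begin{proof}
The map $\beta_2$ identifies $S$ with $H=\beta_2(S)$, a Demushkin group. A generator $\xi$ of $H^2(H,\F_\ell)\simeq\F_\ell$ restricts to zero on each proper closed subgroup, because corestriction from a subgroup of index $\ell$ is bijective. Put $M=L_2^H$. The surjection $\Gal(L_3/M)\to H$ is split by $\beta|_S$, so $\xi$ is nonzero on $G_M$ by Lemma~\ref{lem:inflation}. By the Hasse principle for the Brauer group of $M(\zeta_\ell)$, which follows from the number field case by passage to the limit, $\xi$ is nonzero on $G_M\cap D_\q$ for some prime $\q$. The image of this group in $H$ must be all of $H$. Thus $H\subset D_\q(L_2/L)$, and $\q$ is finite.

The index of $H$ in $D_\q(L_2/L)$ is not divisible by $\ell^\infty$, since otherwise $\operatorname{cd}_\ell(G_M\cap D_\q)\leq1$. So $H$ is open in a Sylow subgroup, and $D_\q(L_1/L)$ has $\Z_\ell$-rank at most one. By Grunwald--Wang this group is the full abelianised local Galois group. Hence $\q\nmid\ell$. The unramified quotient of $D_\q(L_2/L)$ is $\Zh$, so $\beta_2(J)$ lies in the inertia group, and it injects into tame inertia. Comparing the conjugation actions on $J$ and on its image gives the assertion on $\chi_\ell$.

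Put $J'=J\cap\ker\beta_1$, an open subgroup of $J$. The nontrivial group $\beta_2(J')\subset I_\q(L_2/L_1)$ is the pro-$\ell$ factor of the abelian group $\beta_2(I_\p\cap\ker\beta_1)$. It is therefore normalised by $\beta_2(g)$ for each $g\in D_\p\cap G_K$. Writing $w=\q|_{L_1}$, we see that it lies in the inertia groups in $A_2$ of both $w$ and $\beta_1(g)w$. Suppose that these primes differ, and choose $a\in L_1^\times$ which is a unit at $\beta_1(g)w$ but not at $w$. The extension $L_1(a^{1/\ell^\infty})/L_1$ is unramified at $\beta_1(g)w$. It is infinitely ramified at $w$, because the ramification index of $w$ over $L$ has finite $\ell$-part. The procyclic group $I_\q(L_2/L_1)(\ell)$ thus injects into its Galois group, whereas $\beta_2(J')$ maps trivially. This contradiction shows that $\beta_1(g)w=w$.
\end{proof}
Only the following trace of Lemma~\ref{lem:local} over $\Q$ will be used. It is a variant of the notion of an active prime in \cite{OAI}.
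\begin{defn}\label{def:linked}
Let $\beta:G_K\to P^2$ be a homomorphism, let $\p\nmid\ell$ be a finite prime of $\Qb$, and let $q\neq\ell$ be a rational prime. We say that $q$ is \emph{linked to $\p$ at $\ell$} if
\begin{enumerate}
\item[(a)] $\beta_1(D_\p\cap G_K)\subset\overline D_q$;
\item[(b)] there are $s\in D_\p\cap G_K$, a prime $\q\mid q$ of $\Qb$, and a lift $t\in D_\q$ of $\beta(s)$ such that $\lambda(t)=\lambda(s)\neq0$.
\end{enumerate}
We say that $q$ is \emph{linked at $\ell$} if this holds for some $\p$.
\end{defn}
\begin{prop}\label{prop:count}
Let $\beta:G_K\to G_L^3$ be a homomorphism, and let $\bar\beta:G_K\to P^2$ be its composite with restriction. Suppose that there is a constant $C$ such that, for every $\ell$, at most $C$ rational primes are linked at $\ell$ for $\bar\beta$. Then $\beta_1(G_K)$ is finitely generated.
\end{prop}
\begin{proof}
Let $G_{K'}$ be the inverse image of $\Gal(L_3/L(\sqrt{-1}))$. By class field theory, $G_{K'}^{\ab}(\ell)$ is generated by the images of the groups $J\cap G_{K'}$ for $\p\nmid\ell$ and by $r$ further elements, with $r$ independent of $\ell$. Indeed, $2[K':\Q]$ elements suffice for the local units above $\ell$, and the remaining quotient is a quotient of the narrow class group.

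If $\beta_2(J)$ is finite, then $\beta_2(J\cap G_{K'})=1$ by Lemma~\ref{lem:torsion}. Otherwise Lemma~\ref{lem:local} gives $\beta_1(J)\subset D_\q(L_1/L)(\ell)$, a group with two generators. In that case the rational prime below $\q$ is linked to $\p$, as one sees by taking $s\in S\setminus J$. Hence $\beta_1(G_{K'})(\ell)$ lies in a $\Z_\ell$-module with at most $r+2C[L:\Q]$ generators. This bound does not depend on $\ell$, so $\beta_1(G_{K'})$ is finitely generated. It has index at most two in $\beta_1(G_K)$.
\end{proof}

\section{The Measure of a Cyclotomic Homomorphism}
For a number field $E$ and $N\geq2$, put $H_N(E)=\Hom(G_E,\Z/N)$. An embedding $\sigma:E\hookrightarrow F$ defines $\sigma_*:H_N(E)\to H_N(F)$ by $(\sigma_*x)(g)=x(\tilde\sigma^{-1}g\tilde\sigma)$, where $\tilde\sigma\in G_\Q$ is any extension of $\sigma$. If $F/\Q$ is Galois and contains $E$, then each $c=\sum c_\sigma\sigma\in(\Z/N)[\Emb(E)]$ gives a map $c_*=\sum c_\sigma\sigma_*$. We say that $x\in H_N(E)$ is \emph{split above $p$} if it vanishes on the decomposition groups at all primes of $E$ above $p$.
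\begin{lem}\label{lem:test}
Let $F/\Q$ be a finite Galois extension containing $E(\zeta_N)$, and let $p\nmid2N$ split completely in $F$. There is $b_p\in H_N(E)$ such that $c_*b_p$ is ramified above $p$ for every $c\neq0$. In particular, $c_*$ has infinite image for every $c\neq0$.
\end{lem}
\begin{proof}
Fix a prime $u\mid p$ of $E$. Since $p\equiv1\pmod N$, Grunwald--Wang gives $b_p$ which is surjective on inertia at $u$ and unramified at the other primes above $p$. Given $\sigma$, choose a prime $v$ of $F$ with $\sigma^{-1}v=u$. As $p$ splits completely, no other embedding has this property. The image of inertia at $v$ under $c_*b_p$ is therefore generated by $c_\sigma$. The last assertion follows by varying $p$.
\end{proof}
\begin{lem}\label{lem:dirichlet}
Suppose that $\zeta_{4N}\in E$. Let $p\equiv1\pmod N$ be unramified in $E$, and let $x\in H_N(E)$ be split above $p$. There is $\theta\in H_N(\Q)$, surjective on inertia at $p$, such that $\theta\cup x=0$ in $H^2(G_E,\Z/N)$.
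\end{lem}
\begin{proof}
Let $E'$ be the Galois closure over $\Q$ of the extension cut out by $x$, and let $\Sigma$ be the set of rational primes ramified in $E'$. The field $M=E'(r^{1/N}:r\in\Sigma)$ is Galois over $\Q$ and unramified at $p$. Choose a prime $v\mid p$ of $M$, and an unramified prime $v'$ above some $p'\neq p$ with the same Frobenius in $\Gal(M/\Q)$. Then $p'\equiv1\pmod N$, the character $x$ is split above $p'$, and the power residue symbols satisfy $(r/v)_N=(r/v')_N$ for $r\in\Sigma$. Let $\theta$ correspond to the Dirichlet character $a\mapsto(a/v)_N(a/v')_N^{-1}$ modulo $pp'$.

The class $\theta\cup x$ vanishes locally above $\Sigma$, where $\theta$ is split, and above $p$ and $p'$, where $x$ is split. At the other finite primes both characters are unramified, and $E$ has no real place. The Hasse principle for $H^2(G_E,\Z/N)\simeq\operatorname{Br}(E)[N]$ completes the proof.
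\end{proof}
Let $\Omega/L$ be a Galois extension containing all roots of unity. Let $\beta:G_K\to\Gal(\Omega^{\ab}/L)$ be cyclotomic, with projection $\alpha$ to $\Gal(\Omega/L)$. If $E/L$ is a finite subextension of $\Omega/L$ and $F/K$ is a finite extension such that $\alpha(G_F)$ fixes $E$, then composition with $\beta$ defines $\beta^*:H_N(E)\to H_N(F)$. For $x$ and $\theta$ as in Lemma~\ref{lem:dirichlet}, the cup product already vanishes on $\Gal(\Omega^{\ab}/E)$ by Lemma~\ref{lem:inflation}. Since $\theta\circ\beta=\theta$, pulling back gives
\begin{equation}\label{eq:cup}
 \theta\cup\beta^*x=0\quad\text{in }H^2(G_F,\Z/N).
\end{equation}
We shall combine this with the formula for the tame symbol. If $p$ is unramified in $F$, and $y\in H_N(F)$ is unramified above $p$ with $\theta\cup y=0$, then $y$ is split above $p$.

Call $(E,F,N)$ \emph{admissible} if $E/L$ is finite Galois with $\zeta_{4N}\in E\subset\Omega$, the field $F\supset KE$ is finite Galois over $\Q$, and $\alpha(G_F)$ fixes $E$.
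\begin{prop}\label{prop:measure}
There is a unique measure $\mu^\beta$ on $\Emb(\Omega)$ such that
\begin{equation}\label{eq:measure}
 \beta^*x=\int(\sigma|_E)_*x\;d\mu^\beta(\sigma)\quad\text{in }H_N(F)
\end{equation}
for all admissible $(E,F,N)$ and all $x\in H_N(E)$. It is $\alpha$-invariant and has mass one. If $\beta$ is induced by an embedding whose restriction to $\Omega$ is $\tau$, then $\mu^\beta=\delta_\tau$.
\end{prop}
\begin{proof}
Fix an admissible triple. We first show that for each $x$ there is some $c$ with $\beta^*x=c_*x$. The argument is of the type used for the support problem \cite{CRS}. Let $F_x/F$ be the abelian extension cut out by all the $\sigma_*x$; it is Galois over $\Q$. If $p$ splits completely in $F_x$, then Lemma~\ref{lem:dirichlet} applies to $x$ and $p$. By \eqref{eq:cup}, $\beta^*x$ is split above all but finitely many such $p$. By Chebotarev's theorem it vanishes on $G_{F_x}$, so it lies in the span of the $\sigma_*x$.

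Now let $x_1,\dots,x_k\in H_N(E)$. Choose $p$ as in Lemma~\ref{lem:test} such that all $x_i$ are unramified above $p$. By the first step, so are all $\beta^*x_i$. Write $\beta^*b_p=c_*b_p$ and $\beta^*(x_i+b_p)=c^{(i)}_*(x_i+b_p)$. Then
\[
 (c^{(i)}-c)_*b_p=\beta^*x_i-c^{(i)}_*x_i
\]
is unramified above $p$. Hence $c^{(i)}=c$ and $\beta^*x_i=c_*x_i$ for every $i$. Since $(\Z/N)[\Emb(E)]$ is finite, a single $c$ works for all $x$, and it is unique by Lemma~\ref{lem:test}. Uniqueness shows that $c$ is independent of $F$ and is compatible with enlarging $E$ and with replacing $N$ by a multiple. The elements $c$ therefore define $\mu^\beta$.

Take for $x$ the restriction of an element of $H_N(\Q)$ which still has order $N$ on $G_F$. Then $\beta^*x=\sigma_*x=x|_{G_F}$ for all $\sigma$, so $\sum c_\sigma=1$. For $g\in G_K$ we have $g_*\beta^*=\beta^*\alpha(g)_*$. Lemma~\ref{lem:test} gives $gc=c\,\alpha(g)$, which is the invariance. The last assertion follows from uniqueness.
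\end{proof}
An invariant measure is concentrated at a point once one abelian layer is discarded.
\begin{lem}\label{lem:support}
Let $\Omega_0/L$ be Galois, put $\Omega=\Omega_0^{\ab}$, and let $\alpha:G_K\to\Gal(\Omega/L)$ be a homomorphism. Let $\mu_\ell$ be a nonzero $\alpha$-invariant $\Z_\ell$-valued measure on $\Emb(\Omega)$. Then $\mu_\ell$ is supported on the extensions of a single $\tau_\ell\in\Emb(\Omega_0)$, and $\tau_\ell$ induces the projection of $\alpha$ to $\Gal(\Omega_0/L)$. Every embedding inducing $\alpha$ extends $\tau_\ell$.
\end{lem}
\begin{proof}
Let $Q$ be a pro-$\ell$ Sylow subgroup of $G_K$. We claim that any $\sigma,\sigma'\in\Emb(\Omega)$ with finite $Q$-orbits agree on $\Omega_0$. Let $E/L$ be a finite subextension of $\Omega_0/L$. Choose a finite Galois extension $F/\Q$ containing $KE(\zeta_\ell)$, so large that $\alpha(G_F)$ fixes $E$ and $Q\cap G_F$ fixes $\sigma$ and $\sigma'$. Each $x\in H_\ell(E)$ factors through $\Gal(\Omega/E)$, and
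\[
 (\sigma_*x)(h)=x(\alpha(h))=(\sigma'_*x)(h)\qquad(h\in Q\cap G_F).
\]
Since $Q\cap G_F$ is a Sylow subgroup of $G_F$, we get $\sigma_*x=\sigma'_*x$. Lemma~\ref{lem:test} gives $\sigma|_E=\sigma'|_E$, proving the claim.

Let $Y$ be an open and closed set all of whose points have infinite $Q$-orbit. It is stable under an open subgroup $Q'\subset Q$. For each $k$, compactness gives a finite quotient of the $Q'$-set $Y$ in which every orbit has at least $\ell^k$ elements. These orbit sizes are powers of $\ell$, so $\mu_\ell(Y)\in\ell^k\Z_\ell$. Hence $\mu_\ell(Y)=0$.

It follows that points with finite $Q$-orbit exist, and that $\mu_\ell$ is supported on the extensions of their common restriction $\tau_\ell$. The support is nonempty and $G_K$-stable, so $G_K$ fixes $\tau_\ell$. Finally, an embedding inducing $\alpha$ is a fixed point, so it extends $\tau_\ell$.
\end{proof}

\section{The Cyclotomic Criterion and the Classification of Lifts}
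We first show that a lift is determined by its measure. This takes two lemmas.
\begin{lem}\label{lem:H1}
Let $j\geq1$, and let $\alpha:G_K\to G_L^j$ be cyclotomic with image $U$. If $j\geq2$, assume that $U$ is open. Then $H^0(U,A_{j+1})=H^1(U,A_{j+1})=0$. In particular, two lifts of $\alpha$ to $G_L^{j+1}$ which agree on $\ker\alpha$ are conjugate under $A_{j+1}$.
\end{lem}
\begin{proof}
Fix $\ell$ and put $A=A_{j+1}(\ell)$. The abelian normal subgroup $U'=U\cap A_j$ of $U$ contains a subgroup $Z\simeq\Z_\ell^3$. For $j=1$, this holds because $\chi(U)$ contains $\prod_{p>p_0}\F_p^\times$ for some $p_0$, and this product contains $\Z_\ell^3$. For $j\geq2$, the group $A_j(\ell)$ is torsion-free. It is not finitely generated, since $L_{j-1}$ is Hilbertian by Kuyk's theorem on abelian extensions \cite[Theorem 16.11.3]{FJ}. So its open subgroups contain $\Z_\ell^3$.

Put $M=L_j^Z$. Since $Z$ and $G_{L_j}$ are torsion-free, $M$ has no real place, and $\operatorname{cd}_\ell G_M\leq2$. As $\operatorname{cd}G_{L_j}\leq1$, the Hochschild--Serre spectral sequence gives exact sequences
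\[
 H^{i+1}(G_M,\Q_\ell/\Z_\ell)\to H^i(Z,A^\vee)\to H^{i+2}(Z,\Q_\ell/\Z_\ell),
\]
where $A^\vee$ is the Pontryagin dual. The outer terms vanish for $i=2,3$. Poincar\'e duality for $Z$ gives $H^0(Z,A)=H^1(Z,A)=0$. Inflation--restriction gives the same vanishing for $U'$, and then for $U$. Two lifts as in the statement differ by a continuous cocycle on $U$, which proves the last assertion.
\end{proof}
\begin{lem}\label{lem:kernel}
Let $j\geq1$, and let $\beta,\gamma:G_K\to G_L^{j+1}$ be lifts of a cyclotomic $\alpha:G_K\to G_L^j$. If $\mu^\beta_\ell=\mu^\gamma_\ell$, then $\beta(h)$ and $\gamma(h)$ have the same component in $A_{j+1}(\ell)$ for every $h\in\ker\alpha$.
\end{lem}
\begin{proof}
Let $(E,F,N)$ be admissible, with $N$ a power of $\ell$. Define $F_0\subset F$ by $G_{F_0}=\alpha^{-1}(\Gal(L_j/E))$. By \eqref{eq:measure}, the values of
\[
 \partial=\beta^*-\gamma^*:H_N(E)\to H_N(F_0)
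\]
factor through $\Gal(F/F_0)$. Thus $\ker\partial$ has finite index.

Put $W_p=\prod_{u\mid p}H^1(E_u,\Z/N)$. By Kummer theory and weak approximation, $H_N(E)$ maps onto $\prod_{p\in T}W_p$ for every finite set $T$. If $\ker\partial$ maps onto none of these $W_p$, its index is at least $2^{|T|}$. So it maps onto $W_p$ for almost all $p$. Take such a $p$ which is unramified in $F$ and congruent to $1$ modulo $N$. Any $x$ can be made split above $p$ without changing $\partial x$. Then \eqref{eq:cup}, applied to $\beta$ and to $\gamma$, gives $\theta\cup\partial x=0$, so $\partial x$ is split above $p$. Since $\alpha$ is cyclotomic, $\zeta_N\in F_0$. Hence almost all degree-one primes of $F_0$ lie above such $p$, and $\partial x=0$.

As $E$ and $N$ vary, the characters $x$ separate the points of $A_{j+1}(\ell)$. The lemma follows because $\ker\alpha\subset G_{F_0}$.
\end{proof}
Let $n\geq2$ and let $\beta:G_K\to G_L^n$ be cyclotomic. Lemma~\ref{lem:support}, applied to $\mu^\beta_\ell$, gives for each $\ell$ an embedding
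\[
 \tau_\ell\in\Emb(L_{n-2})\quad\text{inducing }\beta_{n-2}.
\]
If $n\geq3$, uniqueness in Proposition~\ref{prop:measure} shows that the measure of $\beta_{n-1}$ is the image of $\mu^\beta$ under restriction to $L_{n-2}$. Hence
\begin{equation}\label{eq:dirac}
 \mu^{\beta_{n-1}}_\ell=\delta_{\tau_\ell}.
\end{equation}
\begin{prop}\label{prop:open}
If $n\geq3$ and $\beta:G_K\to G_L^n$ is cyclotomic, then $\beta_{n-1}$ is open.
\end{prop}
\begin{proof}
The map $\beta_{n-2}$ is open, being induced by an embedding. Put $B=\beta_{n-1}(\ker\beta_{n-2})\subset A_{n-1}$. Let $\gamma$ be induced by an extension of $\tau_\ell$ to $L_{n-1}$. By \eqref{eq:dirac} and Lemma~\ref{lem:kernel}, $B(\ell)$ is the pro-$\ell$ factor of $\gamma(G_K)\cap A_{n-1}$. Its index in $A_{n-1}(\ell)$ therefore divides $[K:\Q]$. As this holds for every $\ell$, the group $B$ is open in $A_{n-1}$.
\end{proof}
The inverse construction is an averaging argument in the manner of Gasch\"utz \cite{Ga}.
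\begin{thm}[Theorem~\ref{intro:lifts}(1)]\label{thm:bijection}
Let $n\geq2$ and let $\alpha:G_K\to G_L^{n-1}$ be cyclotomic. Then $\beta\mapsto\mu^\beta$ is a bijection from the $A_n$-conjugacy classes of lifts of $\alpha$ to the $\alpha$-invariant measures of mass one on $\Emb(L_{n-1})$.
\end{thm}
\begin{proof}
Conjugation by $A_n$ does not change the maps $\beta^*$. Two lifts with the same measure agree on $\ker\alpha$ by Lemma~\ref{lem:kernel}. They are conjugate by Lemma~\ref{lem:H1}, whose hypothesis holds by Proposition~\ref{prop:open}.

Let $\mu$ be an $\alpha$-invariant measure of mass one. For a continuous map $f:\Emb(L_{n-1})\to G_L^n$ with values in one coset $A_nt$, put
\[
 \int f\,d\mu=\Bigl(\int ft^{-1}\,d\mu\Bigr)t,
\]
where the inner integral is taken in the $\Zh$-module $A_n$. This is independent of $t$ because $\mu$ has mass one. Since $A_n$ is abelian and normal, $\int ff'\,d\mu=\int f\,d\mu\cdot\int f'\,d\mu$.

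Choose a continuous section $s$ of the projection of coset spaces $\Emb(L_n)\to\Emb(L_{n-1})$. Define $T_\sigma(g)\in G_L^n$ by $g\,s(\sigma)=s(g\star\sigma)\,T_\sigma(g)$. This element lifts $\alpha(g)$, depends continuously on $(\sigma,g)$, and satisfies $T_\sigma(gh)=T_{h\star\sigma}(g)T_\sigma(h)$. By invariance of $\mu$,
\begin{equation}\label{eq:lift}
 \beta(g)=\int T_\sigma(g)\,d\mu(\sigma)
\end{equation}
is a homomorphism lifting $\alpha$.

To compute its measure, let $(E,F,N)$ be admissible. Extend each $\rho\in\Emb(E)$ to $\tilde\rho\in\Emb(L_n)$, and write $s(\sigma)=\tilde\rho\,e(\sigma)$ with $\rho=\sigma|_E$ and $e(\sigma)\in\Gal(L_n/E)$. For $h\in G_F$, the embeddings $h\star\sigma$ and $\sigma$ agree on $E$. So, for $x\in H_N(E)$,
\[
 x(T_\sigma(h))=(\rho_*x)(h)+x(e(\sigma))-x(e(h\star\sigma)).
\]
The last two terms cancel on integration. Thus $\mu$ satisfies \eqref{eq:measure}, and $\mu^\beta=\mu$.
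\end{proof}
\begin{lem}\label{lem:unique}
Let $j\geq1$. Two embeddings of $L_j$ which induce the same homomorphism agree on $L_{j-1}$. If $j\geq2$, they are equal.
\end{lem}
\begin{proof}
The first assertion is Lemma~\ref{lem:support}, applied to the Dirac measure at one of the embeddings. They therefore differ by an element of $A_j$ which centralises the open image. For $j\geq2$ this element is trivial by the vanishing of $H^0$ in Lemma~\ref{lem:H1}.
\end{proof}
The next theorem contains Theorem~\ref{intro:lifts}(2). For $n\geq3$, its first assertion is the criterion of \cite[Theorem 2]{Mao}.
\begin{thm}\label{thm:criterion}
Let $n\geq2$ and let $\beta:G_K\to G_L^n$ be cyclotomic. Then $\beta_{n-2}$ is induced by an embedding. If $n\geq4$, or if $\beta$ is open, then $\beta_{n-1}$ is induced by an embedding.
\end{thm}
\begin{proof}
Each $\tau_\ell$ induces $\beta_{n-2}$. Fix $\ell$, extend $\tau_\ell$ to $\sigma\in\Emb(L_{n-1})$, and let $\gamma:G_K\to G_L^{n-1}$ be induced by $\sigma$. It suffices to show that $\beta_{n-1}=a^{-1}\gamma a$ for some $a\in A_{n-1}$, since this map is induced by $\sigma a$.

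If $n\geq4$, the embedding $\tau_\ell$ is independent of $\ell$ by Lemma~\ref{lem:unique}. By \eqref{eq:dirac}, $\beta_{n-1}$ and $\gamma$ have the same measure, and Theorem~\ref{thm:bijection} applies at depth $n-1$.

Suppose instead that $\beta$ is open. Let $h\in\ker\beta_{n-2}$ and put $z=\gamma(h)\beta_{n-1}(h)^{-1}\in A_{n-1}$. The measure $\mu^\beta_\ell$ is supported on $\sigma A_{n-1}$, where $h$ acts as right translation by $z$. Its invariance and \eqref{eq:measure} give $\beta^*(z_*x-x)=0$ for every admissible $(E,F,\ell)$ and every $x\in H_\ell(E)$. The kernel of $\beta^*$ is finite, because $\beta(G_F)$ is open in $\Gal(L_n/E)$. By Lemma~\ref{lem:test}, $z$ is trivial on $E$. Varying $E$ gives $z=1$, so $\beta_{n-1}$ and $\gamma$ agree on $\ker\beta_{n-2}$. For $n=2$ they are equal, and for $n\geq3$ they are conjugate by Lemma~\ref{lem:H1}.
\end{proof}
\begin{proof}[Proof of Theorem~\ref{intro:lifts}(3)]
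By Lemma~\ref{lem:support}, every $\alpha$-invariant measure is supported on $\tau A_{n-1}$. The formula $g\star(\tau a)=\tau\,\alpha(g)a\alpha(g)^{-1}$ then gives the stated description. Let $\beta$ be the lift \eqref{eq:lift} attached to $\tau\nu$, and let $\gamma$ be induced by $s(\tau)$. For $h\in\ker\alpha$ we have $T_{\tau a}(h)=\gamma(h)^a$, where $A_{n-1}$ acts on $A_n$ by conjugation on the right. Hence
\begin{equation}\label{eq:kernel}
 \beta(h)=\gamma(h)^\nu\qquad(h\in\ker\alpha).
\end{equation}
If $\nu$ is a unit, it follows that $\beta(\ker\alpha)$ is open in $A_n$, so $\beta$ is open. If $\nu$ is not a unit, its image in $\F_\ell[\Gal(E/L)]$ is a zero divisor for some admissible $(E,F,\ell)$, say $\nu c=0$ with $c\neq0$. By \eqref{eq:measure}, $\beta^*$ kills $c_*H_\ell(E)$. This group is infinite by Lemma~\ref{lem:test}, so $\beta$ is not open.
\end{proof}

\section{Automatic Cyclotomic Compatibility}
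Fix a prime $\ell$ and an embedding $\Qb\subset\Qb_\ell$. Let $\Lambda\subset\Qb_\ell$ be the $\Qb$-span of $1$ and the $\ell$-adic logarithms of nonzero algebraic numbers. We use the following two results; see also \cite[Section 2]{Mak} for their statements.
\begin{thm}\label{thm:trans}
\textup{(i) (Brumer \cite{Br}.)} If $\ell$-adic logarithms of algebraic numbers are linearly independent over $\Q$, they are linearly independent over $\Qb$.

\textup{(ii) (Waldschmidt \cite{Wa}, Roy \cite[Corollary 1]{Roy}.)} Let $M$ be a $t\times k$ matrix with entries in $\Lambda$, where $t,k>0$. Let $\vartheta$ be the least ratio $k'/t'$, with $0<t'\leq t$ and $0\leq k'\leq k$, for which there are $R\in\mathrm{GL}_t(\Qb)$ and $R'\in\mathrm{GL}_k(\Qb)$ such that
\[
 RMR'=\begin{pmatrix}M'&0\\ *&*\end{pmatrix}
\]
with $M'$ of size $t'\times k'$. Then $\operatorname{rank}M\geq t\vartheta/(1+\vartheta)$.
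\end{thm}
The following consequence is standard.
\begin{lem}\label{lem:hyperplane}
If $c_1,\dots,c_t\in\Qb_\ell$ are linearly independent over $\Qb$, then $\{z\in\Lambda^t:\sum c_iz_i=0\}$ has $\Qb$-dimension at most $t(t-1)$.
\end{lem}
\begin{proof}
We use induction on $t$, the cases $t\leq1$ being clear. Let the columns of $M$ be $k$ independent elements of this space. Then $\operatorname{rank}M\leq t-1$, so $\vartheta\leq t-1$. Choose a block decomposition as above with $k'\leq t'(t-1)$. The last $k-k'$ columns of $RMR'$ are independent, and their first $t'$ coordinates vanish. They satisfy a relation whose coefficients are the last $t-t'$ entries of $(c_1,\dots,c_t)R^{-1}$, and these are independent over $\Qb$. By induction $k-k'\leq(t-t')(t-1)$.
\end{proof}
For a number field $F$, put $X(F)=\Hom(G_F,\Q_\ell)\otimes\Qb_\ell$. Restriction maps are injective, and we let $X$ be the union of all $X(F)$. The group $G_\Q$ acts linearly on $X$ by $(gx)(h)=x(g^{-1}hg)$, with open stabilisers. Let $\p$ be a prime of $\Qb$ above $p\neq\ell$, and let $\deg_\p:D_\p\to\Zh\to\Z_\ell$ be the Frobenius exponent. Additive characters are unramified at $\p$, so for $x\in X$ we may define $x(\p)\in\Qb_\ell$ by
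\[
 x=x(\p)\deg_\p\quad\text{on an open subgroup of }D_\p.
\]
Then $(gx)(g\p)=x(\p)$ and $\lambda(\p)=\log_\ell p\neq0$. Write $\Av_\p x$ for the average of $x$ over its finite $D_\p$-orbit. We have $(\Av_\p x)(\p)=x(\p)$.

The next lemma is a uniform version of the Frobenius detection in \cite[Proposition 3.2]{OAI}. Its bound does not involve the number field on which the characters are defined.
\begin{lem}\label{lem:detect}
Let $Y\subset X$ be a $G_\Q$-stable $\Qb$-subspace of dimension at most $t$. For all but at most $t(t-1)$ primes $p\neq\ell$, the following holds: if $y\in Y$, $\p\mid p$ and $y(\p)=0$, then $\Av_\p y=0$.
\end{lem}
\begin{proof}
Choose a finite Galois extension $F/\Q$ with $Y\subset X(F)$, and put $\Gamma=\Gal(F/\Q)$. Through the reciprocity map, $y\in Y$ defines a character of $(\mathcal O_F\otimes\Z_\ell)^\times$. This character is a unique linear combination of the maps $u\mapsto\log_\ell(gu)$ for $g\in\Gamma$. If $c(y)$ denotes the coefficient at $g=1$, equivariance shows that it equals
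\[
 u\longmapsto\sum_{g\in\Gamma}c(gy)\log_\ell(gu).
\]
By finiteness of the class number, $y=0$ if all $c(gy)$ vanish. Choose a $\Qb$-basis $c_1,\dots,c_r$ of $c(Y)$, where $r\leq t$. Let $a(y)\in\Qb^r$ be the coordinate vector of $c(y)$.

Call $p$ exceptional if there are $y\in Y$ and $\p\mid p$ with $y(\p)=0$ and $\Av_\p y\neq0$. For such a prime put $v=\p|_F$, and choose $\pi\in F^\times$ with $(\pi)=v^h$, $h>0$. By the reciprocity law, $\sum_gc(gy)\log_\ell(g\pi)$ is a multiple of $y(\p)$, hence zero. So the element
\[
 z_p=\sum_{g\in\Gamma}a(gy)\otimes g\pi\in\Qb^r\otimes_\Z F^\times
\]
has logarithm in $\{z\in\Lambda^r:\sum c_iz_i=0\}$. Let $\Gamma_v$ be the stabiliser of $v$. The valuation of $z_p$ at $g_0v$ is
\[
 h\sum_{g\in g_0\Gamma_v}a(gy)=h\,|\Gamma_v|\,a(g_0\Av_\p y),
\]
which is nonzero for some $g_0\in\Gamma$. Its valuations away from $p$ vanish. Hence the $z_p$ for distinct exceptional $p$ are linearly independent over $\Qb$. All the $g\pi$ are $\ell$-adic units, and on units $\log_\ell$ kills only roots of unity. By Theorem~\ref{thm:trans}(i), the logarithms of the $z_p$ are still independent. Lemma~\ref{lem:hyperplane} gives the bound.
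\end{proof}
We regard Dirichlet characters as finite-order characters of $G_\Q$ with values in $\Qb^\times$.
\begin{lem}\label{lem:odd}
For each odd Dirichlet character $\epsilon$ there is $0\neq x_\epsilon\in X(\Qb^{\ker\epsilon})$ with $gx_\epsilon=\epsilon(g)x_\epsilon$ for all $g\in G_\Q$. For $\q\mid q\neq\ell$, we have $x_\epsilon(\q)\neq0$ if and only if $\epsilon$ is trivial on $\overline D_q$.
\end{lem}
\begin{proof}
The field $E=\Qb^{\ker\epsilon}$ is a CM field. The character $u\mapsto\sum_{g\in\Gal(E/\Q)}\epsilon(g)\log_\ell(gu)$ of $(\mathcal O_E\otimes\Z_\ell)^\times$ kills each global unit $u$, since $u/\bar u$ is a root of unity and $\epsilon$ is odd. By class field theory it comes from an element $x_\epsilon$ as required. If $\epsilon$ is nontrivial on $\overline D_q$, then $\Av_\q x_\epsilon=0$, so $x_\epsilon(\q)=0$. Otherwise $\Av_\q x_\epsilon=x_\epsilon$, and Lemma~\ref{lem:detect} with $t=1$ gives $x_\epsilon(\q)\neq0$.
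\end{proof}
Now fix a homomorphism $\beta:G_K\to P^2$ and put $d=[K:\Q]$. For odd $\epsilon$, the character $x_\epsilon$ is defined on an open subgroup of $P^2$. We may therefore form $y_\epsilon=x_\epsilon\circ\beta\in X$. It satisfies $gy_\epsilon=\epsilon(\beta(g))y_\epsilon$ for $g\in G_K$, so
\[
 Y_\epsilon=\Qb[G_\Q]\,y_\epsilon
\]
is a quotient of $\operatorname{Ind}_{G_K}^{G_\Q}(\epsilon\circ\beta)$. In particular, $\dim Y_\epsilon\leq d$, whatever the order of $\epsilon$.

Suppose that $q$ is linked at $\ell$ to $\p\mid p$, with $s,t,\q$ as in Definition~\ref{def:linked}. For a sufficiently divisible integer $k$ we have $y_\epsilon(s^k)=x_\epsilon(t^k)$. Dividing by $\lambda(s^k)=\lambda(t^k)$ gives
\begin{equation}\label{eq:ratio}
 \frac{y_\epsilon(\p)}{\log_\ell p}=\frac{x_\epsilon(\q)}{\log_\ell q}.
\end{equation}
\begin{prop}\label{prop:foreign}
The number of primes $q$ which are linked at $\ell$ to some $\p\nmid q$ is bounded in terms of $d$ alone.
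\end{prop}
\begin{proof}
Consider finitely many linked pairs $(\p_i,q_i)$, where the $q_i$ are distinct and greater than $2d$, and $\p_i$ lies above $p_i\neq q_i$. The group $\beta_1(D_{\p_i}\cap G_K)\subset\overline D_{q_i}$ is nontrivial by condition (b), and it depends only on $\p_i|_K$. By Grunwald--Wang, the groups $\overline D_{q_i}$ have pairwise trivial intersections. Thus at most $d$ of the pairs have the same $p_i$.

Choose an odd quadratic character $\epsilon_0$ which is trivial on every $\overline D_{q_i}$. Let $K'$ be the Galois closure over $\Q$ of the extension of $K$ cut out by $\epsilon_0\circ\beta$. The group $\Gal(K'/\Q)$ embeds in the symmetric group on $2d$ letters. Its order is therefore prime to all $q_i$, and its number of subgroups is bounded in terms of $d$. Put $e=d(d-1)+1$. If the number of pairs exceeds a bound depending only on $d$, we can select pairs indexed by $0\leq i\leq e$ for which the $p_i$ are distinct and the groups $D_{\p_i}(K'/\Q)$ are all equal to one subgroup $\Delta$. We show that this is impossible.

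The pro-$q_i$ factor of $\overline D_{q_i}$ is $\Z_{q_i}^2$. Since $p_i\neq q_i$, the abelianisation of $D_{\p_i}\cap G_K$ has $\Z_{q_i}$-rank one. Hence $\overline D_{q_i}$ has a character $\theta_i$ of order $q_i$ which kills $\beta_1(D_{\p_i}\cap G_K)$. Choose a Dirichlet character $\theta$ of order dividing $q_1\cdots q_e$ which is trivial on $\overline D_{q_0}$ and restricts to $\theta_i$ for $1\leq i\leq e$. Then $\epsilon=\epsilon_0\theta$ is odd. Put $y=y_\epsilon$. By \eqref{eq:ratio} and Lemma~\ref{lem:odd},
\[
 y(\p_0)\neq0,\qquad y(\p_1)=\dots=y(\p_e)=0.
\]
Thus $\Av_{\p_0}y\neq0$, while Lemma~\ref{lem:detect} for $Y_\epsilon$ gives $\Av_{\p_i}y=0$ for some $i\geq1$. To reach a contradiction, we check that the vanishing of $\Av_{\p_i}y$ does not depend on $i$.

The group $G_{K'}$ acts on $y$ through $\psi=(\theta\circ\beta)|_{G_{K'}}$. This character has order prime to $|\Delta|$ and is trivial on $D_{\p_i}\cap G_{K'}$ for $0\leq i\leq e$. Let $\Delta_0\subset\Delta$ be its stabiliser, with inverse image $\widetilde\Delta_0$ in $G_\Q$. The group $\widetilde\Delta_0/\ker\psi$ acts on the $\psi$-eigenspace of $X$. It is a central extension of $\Delta_0$ by a group of coprime order, so it has exactly one subgroup $\Delta_1$ mapping isomorphically onto $\Delta_0$. For every $i$, the image of $D_{\p_i}\cap\widetilde\Delta_0$ is such a subgroup, and hence equals $\Delta_1$. Let $y_1$ be the average of $y$ over $\Delta_1$. Then $\Av_{\p_i}y=\Av_{\p_i}y_1$. Elements of $D_{\p_i}$ outside $\widetilde\Delta_0$ move $y$ to other eigenspaces of $G_{K'}$, so the $\psi$-component of $\Av_{\p_i}y$ is $[\Delta:\Delta_0]^{-1}y_1$. Therefore $\Av_{\p_i}y=0$ if and only if $y_1=0$, as required.
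\end{proof}
\begin{prop}\label{prop:native}
Suppose that at least $2(d^2+d+1)$ primes $q$ are linked at $\ell$ to some $\p\mid q$. Then $\beta$ is cyclotomic.
\end{prop}
\begin{proof}
Choose two disjoint sets $\Sigma_1,\Sigma_2$, each consisting of $d^2+d+1$ such primes. Let $\epsilon$ be odd and trivial on $\overline D_q$ for all $q$ in one of these sets. For such a $q$, the primes $\p$ and $\q$ in \eqref{eq:ratio} are conjugate under $G_\Q$. Hence there is a root of unity $\omega_q$ with
\[
 (y_\epsilon-\omega_qx_\epsilon)(\p)=0.
\]
Apply Lemma~\ref{lem:detect} to $Y_\epsilon+\Qb x_\epsilon$, which has dimension at most $d+1$. For at least one $q$ we obtain $\Av_\p y_\epsilon=\omega_q\Av_\p x_\epsilon=\omega_qx_\epsilon$. So $\epsilon$ occurs in $Y_\epsilon$, and hence in $\operatorname{Ind}_{G_K}^{G_\Q}(\epsilon\circ\beta)$. Frobenius reciprocity gives $\epsilon\circ\beta=\epsilon|_{G_K}$.

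The Dirichlet characters with this last property form a group, which contains an odd character by what we have just shown. Let $\eta$ be even. By Grunwald--Wang there is an odd $\epsilon$ which is trivial on $\overline D_q$ for $q\in\Sigma_1$ and agrees with $\eta$ on $\overline D_q$ for $q\in\Sigma_2$. Both $\epsilon$ and $\eta\epsilon^{-1}$ lie in the group, so $\eta$ does too. Thus $\beta$ preserves every Dirichlet character, that is, $\chi\circ\beta=\chi$.
\end{proof}
\begin{thm}\label{thm:automatic}
Let $\beta:G_K\to G_L^3$ be a homomorphism such that $\beta_1(G_K)$ is not finitely generated. Then $\beta$ is cyclotomic.
\end{thm}
\begin{proof}
If not, the composite $\bar\beta:G_K\to P^2$ is not cyclotomic. By Propositions~\ref{prop:foreign} and~\ref{prop:native}, the number of primes linked at $\ell$ is then bounded independently of $\ell$. This contradicts Proposition~\ref{prop:count}.
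\end{proof}

\section{The Main Theorems and Their Optimality}
\begin{proof}[Proof of Theorem~\ref{intro:main}]
Theorem~\ref{thm:automatic}, applied to $\phi_3$, gives (1)$\Rightarrow$(3). Proposition~\ref{prop:open} gives (3)$\Rightarrow$(2), and (2)$\Rightarrow$(1) holds because $G_L^{\ab}$ is not finitely generated. Theorem~\ref{thm:criterion} gives (3)$\Rightarrow$(4) and the assertion for open $\phi_3$. Restricting the embedding to the roots of unity gives (4)$\Rightarrow$(3). The uniqueness statements are Lemma~\ref{lem:unique}.
\end{proof}
\begin{proof}[Proof of Theorem~\ref{intro:closed}]
Let $\beta:G_K\to\Gal(\Omega_L/L)$ be the inflation of the given map, and suppose that its image in $G_L^{\ab}$ is not finitely generated. Since $L_3\subset\Omega_L$, Theorem~\ref{thm:automatic} shows that $\beta$ is cyclotomic. As $\Omega_L^{\ab}=\Omega_L$, Proposition~\ref{prop:measure} and Lemma~\ref{lem:support} apply with $\Omega_0=\Omega=\Omega_L$. They give $\tau\in\Emb(\Omega_L)$ inducing $\beta$. Its image is fixed by $G_{\Omega_K}\subset\ker\beta$, so it lies in $\Omega_K$. Any embedding $\tau$ inducing $\beta$ satisfies $\delta_\tau=\mu^\beta$, which proves uniqueness.
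\end{proof}
\begin{cor}\label{cor:out}
Let $n\geq3$, and let $\mathcal U_n$ be the group of units of mass one in $\Zh[[\Gal(K_{n-1}/K_{n-2})]]$ which are invariant under conjugation by $G_K$. There is a split exact sequence
\[
 1\to\mathcal U_n\to\Out(G_K^n)\to\Aut(K)\to1.
\]
\end{cor}
\begin{proof}
Take $L=K$. By Theorem~\ref{intro:main}, an automorphism is induced at depth $n-1$ by a unique $\tau$, and $\tau(K)=K$. Sending it to $(\tau|_K)^{-1}$ defines a homomorphism $\Out(G_K^n)\to\Aut(K)$, which is split by the natural outer action of $\Aut(K)$. Each class in the kernel has a representative which is the identity at depth $n-1$. This representative is unique up to conjugation by $A_n$, since $G_K^{n-1}$ has trivial centre by Lemma~\ref{lem:unique}. By Theorem~\ref{intro:lifts} it corresponds to some $\nu\in\mathcal U_n$. Conversely, the lift attached to $\nu\in\mathcal U_n$ acts on $A_n$ as $\nu$ by \eqref{eq:kernel}, so it is an automorphism. By Lemma~\ref{lem:H1} its class is determined by this action. Hence composition corresponds to multiplication in $\mathcal U_n$.
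\end{proof}
In the following examples $L=K$ is an arbitrary number field.
\begin{eg}[One step must be lost]\label{eg:top}
For every $n\geq2$, some automorphism of $G_K^n$ is not induced by an embedding. For $K=\Q$ and $n\geq4$, compare \cite[Remark 5.11]{Mao}.
\end{eg}
\begin{proof}
Let $e\in\Z_3[[A_{n-1}]]$ be the Haar measure of the nontrivial group $A_{n-1}(2)$. Put $\nu_3=2e-1$, and $\nu_\ell=1$ for $\ell\neq3$. Then $\nu$ is invariant, has mass one, and satisfies $\nu^2=1$. It is not a Dirac measure. By \eqref{eq:kernel} and Proposition~\ref{prop:measure}, the corresponding lift of the identity is the required automorphism.
\end{proof}
\begin{eg}[Depth three does not give $m=2$]\label{eg:three}
There is an endomorphism $\phi_3$ of $G_K^3$ such that $\phi_1$ is the identity and $\phi_2$ is an automorphism which is not induced by an embedding.
\end{eg}
\begin{proof}
Choose $b_\ell\in G_K^{\ab}\subset\Emb(K_1)$ for each prime $\ell$, not all equal. Let $\nu\in\Zh[[G_K^{\ab}]]$ be the unit with $\nu_\ell=\delta_{b_\ell}$. Formula \eqref{eq:lift} gives a lift $\alpha:G_K\to G_K^2$ of the natural map to $G_K^{\ab}$. It defines an automorphism of $G_K^2$ by \eqref{eq:kernel}. Since $\nu$ is not a Dirac measure, $\alpha$ is not induced by an embedding.

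By \eqref{eq:lift}, $\alpha$ is congruent modulo $A_2(\ell')$ to the homomorphism $\gamma_\ell$ induced by $\sigma_\ell=s(b_\ell)$. We have $g\star(\sigma_\ell a)=\sigma_\ell\,\gamma_\ell(g)a\,\alpha(g)^{-1}$. So $G_K$ preserves $\sigma_\ell A_2(\ell')\subset\Emb(K_2)$ and acts on it by affine transformations. The Haar measure of this coset is $\alpha$-invariant and takes values in $\Z_\ell$. Taken over all $\ell$, these form an $\alpha$-invariant measure of mass one. By Theorem~\ref{thm:bijection}, $\alpha$ lifts to $G_K^3$.
\end{proof}
\begin{eg}[Depth two does not suffice]\label{eg:two}
For each prime $\ell$, the projection of $G_K^{\ab}$ onto $G_K^{\ab}(\ell)$ lifts to an endomorphism of $G_K^2$. This projection satisfies condition (1) of Theorem~\ref{intro:main}, but it is neither open nor cyclotomic.
\end{eg}
\begin{proof}
Let $\alpha:G_K\to G_K^{\ab}$ be given by this projection. The action of $G_K$ preserves $G_K^{\ab}(\ell')\subset\Emb(K_1)$ and is by translations. So the $\Z_\ell$-valued Haar measure of this subgroup is $\alpha$-invariant. The proof that \eqref{eq:lift} is a homomorphism uses only invariance and mass one. Read modulo $A_2(\ell')$, it gives a lift of $\alpha$ to $G_K^2/A_2(\ell')$. The image of this lift is pro-$\ell$, so it lifts to $G_K^2$ by the Schur--Zassenhaus theorem.
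\end{proof}

\end{document}
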